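\documentclass[preprint,times]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newdefinition{example}{Example}
\newproof{proof}{Proof}
\newproof{mainproof}{Proof of Theorem~\ref{thm:main}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\eop}{\hfill$\square$}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{frontmatter}

\title{Biorthogonal Matrix Extension with Symmetry via Rank Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that two $r\times s$ matrices $P,\wt P$ of Laurent polynomials share a
compatible symmetry pattern and satisfy $P\wt P^*=I_r$. A theorem of Zhuang
extends them to a biorthogonal pair of square matrices with compatible symmetry
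and a cascade structure, and bounds the supports of the new entries when $r=1$.
We give a short and elementary proof. Instead of reducing $P$ and $\wt P$
together, we factor the single matrix $I_s-\wt P^*P$ by a row reduction that
preserves symmetry. The two factors supply the missing rows. The proof treats
all $r$ at once and gives the same support bound without the restriction $r=1$.
It is also an algorithm, which we illustrate on a pair of symmetric
multiwavelet filters.
\end{abstract}

\begin{keyword}
Matrix extension\sep symmetry\sep Laurent polynomials\sep rank
factorization\sep biorthogonal multiwavelets
\MSC[2020] 42C40\sep 15A23\sep 15A54
\end{keyword}

\end{frontmatter}

\section{Introduction and Main Result}

Finding the high-pass filters of a wavelet filter bank from its low-pass
filters amounts to completing a rectangular matrix of Laurent polynomials to an
invertible one; see \cite{HZ,LLS,Z}. In practice the new rows should be
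symmetric and short, and the difficulty is to obtain both properties together.
We fix some notation before stating the result.

Let $\F$ be a subfield of $\CC$. All matrices have entries in $\F[z,z^{-1}]$,
\emph{invertible} means invertible over this ring, and ranks are taken over
$\F(z)$. An entry, row or matrix is called \emph{polynomial} if it contains no
negative power of $z$. For $A=\sum_kA_kz^k$, put
$A^*:=\sum_k\overline{A_k}^{\,T}z^{-k}$. If the lowest and highest powers in
$f\ne0$ are $z^m$ and $z^n$, then $f$ has \emph{support} $[m,n]$ and
\emph{length} $\len f:=n-m$. We set $\len0:=-\infty$. For a matrix, $\len A$
denotes the largest length of an entry.

A \emph{type} is a monomial $t=\pm z^h$ with \emph{exponent} $h\in\Z$, and $f$
\emph{has type} $t$ if $f(z)=t\,f(1/z)$. Thus $0$ has every type, and $1+t$ has
type $t$. Given two lists $\alpha,\beta$ of types, we say that $A$ has
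\emph{pattern} $(\alpha,\beta)$ if each entry $A_{jk}$ has type
$\alpha_j/\beta_k$, that is, if
\begin{equation}\label{eq:pattern}
A(z)=\diag(\alpha)\,A(1/z)\,\diag(\beta)^{-1}.
\end{equation}
This is the \emph{compatible symmetry} of \cite{HZ,Z}. There it is written
$\sym A=(\sym\theta_1)^*\sym\theta_2$, where $\sym f:=f(z)/f(1/z)$ acts
entrywise, $\sym\theta_1=(1/\alpha_j)_j$ and $\sym\theta_2=(1/\beta_k)_k$. The
two formulations agree because every type $t$ is of the form $\sym f$: take
$f=1+t$, or $f=z-z^{-1}$ if $t=-1$. Two matrices with patterns $(\alpha,\beta)$
and $(\beta,\gamma)$ have \emph{mutually compatible symmetry}.

Call an invertible matrix $E$ with a pattern \emph{elementary} if
$\len E\le1$ and $\len E^{-1}\le1$, or if $E$ is a \emph{lifting step}, which
adds to one row a combination of the other rows. A \emph{cascade} is a product
$E_J\cdots E_1$ of elementary matrices with patterns
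$(\gamma^{(j)},\gamma^{(j-1)})$, $1\le j\le J$. Its pattern is
$(\gamma^{(J)},\gamma^{(0)})$.

The extension theorem is stated in \cite{Z} for any subfield $\F$, but its
proof tacitly uses $\overline{\F}=\F$. An assumption of this kind is needed.

\begin{example}\label{ex:field}
Suppose that square matrices $P_e,\wt P_e$ with coefficients in $\F$ satisfy
$P_e\wt P_e^*=I_s$. Their inverses $\wt P_e^*$ and $P_e^*$ also have
coefficients in $\F$. Hence all coefficients of $P_e$ and $\wt P_e$ lie in
$\F\cap\overline{\F}$. Now let $\xi$ be a nonreal cube root of $2$ and
$\F=\Q(\xi)$, so that $\overline\xi\notin\F$. The rows $P=[1,\xi]$ and
$\wt P=[1,0]$ satisfy $P\wt P^*=1$, but they have no biorthogonal extension
over $\F$.
\end{example}

We therefore assume from now on that $\overline{\F}=\F$. Nothing is lost: by
Example~\ref{ex:field}, whenever an extension over $\F$ is possible at all, the
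theorem below applies over $\F\cap\overline{\F}$.

\begin{theorem}\label{thm:main}
Let $1\le r\le s$, and let $P,\wt P$ be $r\times s$ matrices over
$\F[z,z^{-1}]$ that both have pattern $(\alpha,\beta)$ and satisfy
$P\wt P^*=I_r$. There are $s\times s$ matrices $P_e,\wt P_e$ over
$\F[z,z^{-1}]$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] Their first $r$ rows are $P$ and $\wt P$, respectively.
\item[{\rm(ii)}] $P_e\wt P_e^*=I_s$.
\item[{\rm(iii)}] Both have pattern $(\alpha_e,\beta)$ for one list $\alpha_e$
of types.
\item[{\rm(iv)}] $P_e=P_J\cdots P_1$ is a cascade, and
$\wt P_e=\wt P_J\cdots\wt P_1$, where $P_j\wt P_j^*=I_s$ and $\wt P_j$ has the
same pattern as $P_j$. In particular, consecutive factors in either product
have mutually compatible symmetry.
\item[{\rm(v)}] $\max\{\len P_e,\len\wt P_e\}\le\len P+\len\wt P$.
\end{enumerate}
\end{theorem}

This is Zhuang's theorem \cite[Theorem~1]{Z} with two additions. There (v) is
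asserted only for $r=1$, and the statement of (iv) does not require the factors
to be elementary. All our comparisons refer to the arXiv text \cite{Z}; the
journal version is \cite{Zj}.

The proof in \cite{Z} adapts the paraunitary construction of Han and Zhuang
\cite{HZ}. It uses column operations that shorten a row of $P$ while their
duals do not lengthen the matching row of $\wt P$. This calls for biorthogonal
normal forms of the extreme coefficients of both rows, a case analysis of their
inner products and symmetry classes, a long division, and an induction over the
rows. Later approaches for scalar filters use dual chains \cite{CHZ} or the
Euclidean algorithm \cite{W}. A Euclidean algorithm with symmetry, applied to
$2\times2$ matrices, appears in \cite[Section~3]{DHL}. We do not know of an
earlier proof of (v) for $r>1$.

Our proof never has to keep two matrices short at the same time. Rows $B$ and
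$C^*$ complete $P$ and $\wt P$ to a biorthogonal square pair exactly when
\begin{equation}\label{eq:idea}
CB=I_s-\wt P^*P.
\end{equation}
The right side has rank $s-r$ and length at most $\len P+\len\wt P$. So it is
enough to show that a matrix with a pattern has a rank factorization whose
factors have patterns and are no longer than the matrix itself.
Biorthogonality plays no part in that statement.

The tools have well-known ancestors. Without symmetry, row reduction and the
degree bounds that come with it are classical \cite{F,K}, and they are applied
to rank factorizations in \cite{DDV}. For lifting steps see \cite{DS}. The
$2\times2$ block with entries $1\pm z$ in \eqref{eq:butterfly} is standard for
linear-phase filter banks and also underlies the reductions in \cite{HZ,Z}.
What we add is a symmetric form of row reduction, the resulting length bound in
Lemma~\ref{lem:factor}, and their application to \eqref{eq:idea}.

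Section~\ref{sec:proof} contains the whole proof, which uses no outside result
beyond linear algebra, and the algorithm that it yields.
Section~\ref{sec:app} works out a multiwavelet example, and
Section~\ref{sec:end} closes with some remarks.

\section{Proof of Theorem~\ref{thm:main} and the Resulting Algorithm}
\label{sec:proof}

We begin with three immediate consequences of the definitions.

First, if $A$ and $B$ have patterns $(\alpha,\beta)$ and $(\beta,\gamma)$, then
by \eqref{eq:pattern} the product $AB$ has pattern $(\alpha,\gamma)$. Likewise
$A^*$, and $A^{-1}$ if it exists, have pattern $(\beta,\alpha)$.

Second, a nonzero $f$ of type $\pm z^h$ has support $[m,h-m]$ for some $m$.
Supports of Laurent polynomials of one type are therefore nested, and a sum of
such terms is no longer than its longest term. If $f$ is polynomial, then
$m\ge0$, so $0\le\len f\le h$, with $\len f=h$ if $f(0)\ne0$.

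Third, multiplying a row or a column by a power of $z$, which we call a
\emph{shift}, preserves the length of every entry. Column shifts change the
exponents of the $\beta_k$ by arbitrary even integers, so they can make $\beta$
\emph{standard}, meaning that all $\beta_k\in\{\pm1,\pm z\}$. In a matrix with
pattern $(\alpha,\beta)$ and standard $\beta$, we call $\alpha_j$ the
\emph{type} of the $j$th row and its exponent the \emph{height} of that row.
In a row of height $h$, the type of each entry has exponent $h$ or $h-1$.
Hence a nonzero polynomial row $a$ of height $h$ satisfies
\begin{equation}\label{eq:height}
0\le\len a\le h,\qquad\text{and}\qquad h\le\len a+1\quad\text{if }a(0)\ne0.
\end{equation}

The first lemma lowers heights until the constant terms of the nonzero rows are
independent.

\begin{lemma}\label{lem:reduce}
Let $A$ be a polynomial matrix with pattern $(\alpha,\beta)$, where $\beta$ is
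standard. Then $A=EA'$, where $E$ and $A'$ are polynomial with patterns
$(\alpha,\gamma)$ and $(\gamma,\beta)$, $E$ is a cascade, and
\begin{enumerate}
\item[{\rm(1)}] the values at $z=0$ of the nonzero rows of $A'$ are linearly
independent;
\item[{\rm(2)}] each row of $A'$ either equals the corresponding row of $A$, or
replaces a nonzero row of $A$ of greater height.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A$ satisfies (1), take $E=I$. Otherwise there is a relation
$\sum_jc_ja_j(0)=0$ among some nonzero rows $a_j$ of $A$, with all
$c_j\in\F\setminus\{0\}$. Among these rows let $a_p$ have the greatest height,
and put $t:=\alpha_p$. Summing over the rows in the relation, define
\begin{equation}\label{eq:uv}
u:=\sum_{\alpha_j=t}c_ja_j+\sum_{\alpha_j\ne\pm t}c_j\,(1+t/\alpha_j)\,a_j,
\qquad
v:=\sum_{\alpha_j=-t}c_ja_j.
\end{equation}
In the middle sum $t/\alpha_j$ has positive exponent, so $1+t/\alpha_j$ is a
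polynomial of type $t/\alpha_j$ with value $1$ at $0$. Thus $u$ and $v$ are
polynomial rows of types $t$ and $-t$, and $u(0)+v(0)=0$.

Replace $a_p$ by $u$. If the sum defining $v$ is nonempty, also replace one of
the rows occurring in it by $v$. Each replacement is undone by a polynomial
lifting step and a constant scaling.

If that sum is empty, then $u(0)=0$. So $u=zu'$ with $u'$ polynomial of type
$t/z^2$, and we replace $u$ by $u'$. If it is nonempty, we replace $u,v$ by
\begin{equation}\label{eq:butterfly}
\begin{bmatrix}u'\\v'\end{bmatrix}
:=\frac1{2z}\begin{bmatrix}1+z&1-z\\1-z&1+z\end{bmatrix}
\begin{bmatrix}u\\v\end{bmatrix},
\quad\text{so that}\quad
\begin{bmatrix}u\\v\end{bmatrix}
=\frac12\begin{bmatrix}z+1&z-1\\z-1&z+1\end{bmatrix}
\begin{bmatrix}u'\\v'\end{bmatrix}.
\end{equation}
The rows $u',v'$ are polynomial because $u(0)+v(0)=0$. They have types $t/z$
and $-t/z$ because $1\pm z$ has type $\pm z$.

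Either way, the old matrix is a polynomial cascade times the new one, and every
altered row has lost height. The sum of $1+{}$height over the nonzero rows is a
nonnegative integer by \eqref{eq:height}, and it has decreased. So (1) holds
after finitely many such steps. \eop
\end{proof}

Discarding the zero rows of $A'$ leads to the factorization that we need.

\begin{lemma}\label{lem:factor}
Let $A$ be an $n\times s$ matrix of rank $\rho$ with pattern $(\alpha,\beta)$.
Then $A=CB$, where $C$ is $n\times\rho$ with a pattern $(\alpha,\gamma)$, $B$
is $\rho\times s$ with pattern $(\gamma,\beta)$, and neither $\len C$ nor
$\len B$ exceeds $\len A$.
\end{lemma}

\begin{proof}
We use induction on $\rho$, the factors being empty for $\rho=0$. Let
$\rho\ge1$ and $N:=\len A$. Shifts of $A$ can be absorbed in the rows of $C$
and the columns of $B$. So we may assume that $\beta$ is standard, that $A$ is
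polynomial, and that no nonzero row of $A$ vanishes at $0$. By
\eqref{eq:height} the nonzero rows have height at most $N+1$.

Write $A=EA'$ as in Lemma~\ref{lem:reduce}. Let $B$ consist of the nonzero rows
of $A'$, and $C$ of the corresponding columns of $E$. Then $A=CB$. By (1) the
rows of $B$ are independent over $\F(z)$. Since $E$ is invertible, they form a
basis of the row space of $A$, so there are $\rho$ of them. By (2) each is a
row of $A$ or has height at most $N$, so $\len B\le N$.

Suppose that all rows of $B$ have positive height. A zero row of $A$ gives a
zero row of $C$, by independence. Every other entry of $C$ is a polynomial
whose type has exponent at most $(N+1)-1$. Hence $\len C\le N$, as required.

Otherwise some row $b$ of $B$ has height $0$, and so is constant. We split it
off directly. Choose $k$ with $b_k\ne0$, and let $c$ be the $k$th column of $A$
divided by $b_k$. Since $b_k$ has type $1$, the row $b$ has pattern
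$(\beta_k,\beta)$, while $c$ has pattern $(\alpha,\beta_k)$. So $A-cb$ has
pattern $(\alpha,\beta)$ and length at most $N$. Its rows together with $b$
span the row space of $A$. They do not span $b$, because their $k$th entries
vanish. Hence $A-cb$ has rank $\rho-1$. Factor it by induction, and append the
column $c$ and the row $b$ to the two factors. \eop
\end{proof}

\begin{mainproof}
The matrix $A:=I_s-\wt P^*P$ has pattern $(\beta,\beta)$. Each of its entries
is a sum of terms of one type and of length at most $\len P+\len\wt P$, so
$\len A\le\len P+\len\wt P$. Since $P\wt P^*=I_r$, the matrix $A$ is idempotent
with trace $s-r$, and hence has rank $s-r$. Factor $A=CB$ by
Lemma~\ref{lem:factor}, and define the $s\times s$ matrices
\begin{equation}\label{eq:ext}
P_e:=\begin{bmatrix}P\\B\end{bmatrix},\qquad
\wt P_e:=\begin{bmatrix}\wt P\\C^*\end{bmatrix}.
\end{equation}
Then (i) and (v) hold. So does (iii), since $B$ and $C^*$ both have pattern
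$(\gamma,\beta)$. Also $\wt P_e^*P_e=\wt P^*P+CB=I_s$, which gives (ii) because
the matrices are square.

For (iv), shift $P_e$ to a polynomial matrix with standard $\beta$ and write it
as $EA'$ by Lemma~\ref{lem:reduce}. Shifts are elementary, so $P_e$ is a
cascade provided that $A'$ is elementary. Now $A'$ is invertible, so it has no
zero row and its determinant is a monomial. By (1) the determinant is nonzero
at $0$, hence constant, and so $(A')^{-1}$ is polynomial. Let $h_j\ge0$ be the
height of the $j$th row of $A'$. The entries in the $j$th column of $(A')^{-1}$
have types of exponent at most $1-h_j$, which gives $\len\,(A')^{-1}\le1$. As
this column is nonzero, it also gives $h_j\le1$, whence $\len A'\le1$. Thus
$P_e$ is a cascade $P_J\cdots P_1$. The matrix $\wt P_j:=(P_j^{-1})^*$ has the
same pattern as $P_j$, and $\wt P_J\cdots\wt P_1=(P_e^{-1})^*=\wt P_e$. \eop
\end{mainproof}

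The construction can be summarized as follows.

\medskip
\noindent\textbf{Algorithm 1} (Extension by rank factorization).
\begin{enumerate}
\item[(a)] \textbf{Input}: $P,\wt P$ as in Theorem~\ref{thm:main}.
\item[(b)] \textbf{Initialization}: Set $A:=I_s-\wt P^*P$.
\item[(c)] \textbf{Reduction}: Shift $A$ as in the proof of
Lemma~\ref{lem:factor}. Repeat the step of Lemma~\ref{lem:reduce} until
$A=EA'$ with (1).
\item[(d)] \textbf{Splitting}: If $A'$ has a nonzero row $b$ of height $0$,
store the pair $(c,b)$ of Lemma~\ref{lem:factor}, replace $A$ by $A-cb$, and
return to (c). Otherwise store the nonzero rows of $A'$ and the corresponding
columns of $E$.
\item[(e)] \textbf{Output}: Undo the shifts, collect the stored rows in $B$ and
the stored columns in $C$, and return \eqref{eq:ext}.
\end{enumerate}

\section{Application to Symmetric Biorthogonal Multiwavelets}\label{sec:app}

For dilation $d$ and multiplicity $r$, the polyphase components of two
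biorthogonal low-pass filters form $r\times dr$ matrices $Q,\wt Q$ with
$Q\wt Q^*=I_r$. When the filters have the same symmetry,
\cite[Section~3]{Z} constructs an invertible $U$ for which $P:=QU$ and
$\wt P:=\wt Q(U^{-1})^*$ share a pattern. Symmetric high-pass filters are then
read off from $P_eU^{-1}$ and $\wt P_eU^*$. Algorithm~1 can serve as the
extension step of this procedure, and (v) then bounds the entries of
$P_e,\wt P_e$ for every multiplicity.

\begin{example}
For the filters with $d=r=2$ in \cite[Example~2]{Z}, one has
\begin{align*}
P&=\frac18\begin{bmatrix}4&6&0&0\\0&1+z&4&2(1-z)\end{bmatrix},\\
\wt P&=\frac1{192}\begin{bmatrix}216&112&-28(1+z^{-1})&0\\
-18(1+z)&12(1+z)&21z^{-1}+330+21z&48(1-z)\end{bmatrix},
\end{align*}
with $\alpha=(1,z)$ and $\beta=(1,1,z,-1)$. The rows $a_1,\dots,a_4$ of
$1536\,z\,(I_4-\wt P^*P)$ have types $z^2,z^2,z^3,-z^2$ and are given by
\begin{align*}
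a_1&=6\,[\,112z,\ 3-210z+3z^2,\ 12(1+z),\ 6(1-z^2)\,],\\
a_4&=48\,[\,0,\ 1-z^2,\ 4(1-z),\ 2+28z+2z^2\,],\\
a_2&=-\tfrac23a_1,\qquad a_3=\tfrac16(1+z)a_1-\tfrac12(1-z)a_4.
\end{align*}
Two steps of Lemma~\ref{lem:reduce}, using the last two relations at $z=0$,
turn $a_2$ and $a_3$ into zero rows. The third step applies
\eqref{eq:butterfly} to $u=a_1/6$ and $v=-a_4/16$. It produces two rows of
height $1$ with independent constant terms, so the algorithm stops. Halving
these two rows, we obtain
\begin{align*}
B&=\begin{bmatrix}28(1+z)&-51(1+z)&12&-18(1-z)\\
28(1-z)&-54(1-z)&0&-24(1+z)\end{bmatrix},\\
C^*&=\frac1{1536}\begin{bmatrix}6(1+z)&-4(1+z)&-7z^{-1}+18-7z&-16(1-z)\\
6(1-z)&-4(1-z)&7(z-z^{-1})&-16(1+z)\end{bmatrix}.
\end{align*}
The extensions \eqref{eq:ext} have $\alpha_e=(1,z,z,-z)$, $\len P_e=1$ and
$\len\wt P_e=2$. The bound in (v) is $3$.
\end{example}

\section{Conclusions and Remarks}\label{sec:end}

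Biorthogonal matrix extension with symmetry is the problem of finding a rank
factorization of $I_s-\wt P^*P$ that respects symmetry. One row reduction
solves it. Applied to $I_s-\wt P^*P$, the reduction gives the extension and the
support bound for every $r$. Applied to $P_e$, it gives the cascade.

Lemmas~\ref{lem:reduce} and~\ref{lem:factor} use neither conjugation nor inner
products, and they hold over any field of characteristic different from $2$.
The output of Algorithm~1 depends on the relations chosen in
Lemma~\ref{lem:reduce}. Every choice satisfies (v), but we do not claim that it
yields the shortest extension of a given pair.

\begin{thebibliography}{99}

\bibitem{CHZ} C.~K. Chui, B.~Han, X.~Zhuang, A dual-chain approach for
bottom-up construction of wavelet filters with any integer dilation, Appl.
Comput. Harmon. Anal. 33 (2012) 204--225.

\bibitem{DS} I.~Daubechies, W.~Sweldens, Factoring wavelet transforms into
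lifting steps, J. Fourier Anal. Appl. 4 (1998) 247--269.

\bibitem{DHL} C.~Diao, B.~Han, R.~Lu, Generalized matrix spectral factorization
with symmetry and applications to symmetric quasi-tight framelets,
arXiv:2112.01143 (2021).

\bibitem{DDV} A.~Dmytryshyn, F.~M. Dopico, P.~Van Dooren, Minimal rank
factorizations of polynomial matrices, arXiv preprint (2023).

\bibitem{F} G.~D. Forney, Jr., Minimal bases of rational vector spaces, with
applications to multivariable linear systems, SIAM J. Control 13 (1975)
493--520.

\bibitem{HZ} B.~Han, X.~Zhuang, Matrix extension with symmetry and its
application to symmetric orthonormal multiwavelets, SIAM J. Math. Anal. 42
(2010) 2297--2317.

\bibitem{K} T.~Kailath, Linear Systems, Prentice-Hall, 1980.

\bibitem{LLS} W.~Lawton, S.~L. Lee, Z.~Shen, An algorithm for matrix extension
and wavelet construction, Math. Comp. 65 (1996) 723--737.

\bibitem{W} J.~Wang, Euclidean algorithm for Laurent polynomial matrix
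extension: a note on dual-chain approach to construction of wavelet filters,
Appl. Comput. Harmon. Anal. 38 (2015).

\bibitem{Z} X.~Zhuang, Matrix extension with symmetry and construction of
biorthogonal multiwavelets, arXiv:1006.2412 (2010).

\bibitem{Zj} X.~Zhuang, Matrix extension with symmetry and construction of
biorthogonal multiwavelets with any integer dilation, Appl. Comput. Harmon.
Anal. 33 (2012) 159--181.

\end{thebibliography}
\end{document}
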